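\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vc}{vec}

\begin{document}

\title{Linear maps between matrix spaces preserving\\ unitarily invariant norms of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_{m,n}$ be the space of $m\times n$ complex matrices. We study linear maps from
$M_{m_1,n_1}\otimes\cdots\otimes M_{m_d,n_d}$, where $m_i,n_i\ge2$, to a matrix space of arbitrary size that preserve a unitarily invariant norm of every tensor product $A_1\otimes\cdots\otimes A_d$.
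Suppose the norm is strictly monotone and its restriction to $2\times 2$ matrices is not the sum of a norm and a positive multiple of the Frobenius norm. We show that every such map is then unitarily equivalent to a direct sum of weighted partial transposes, and that no weaker condition on the restriction suffices.
The same description holds for the Ky Fan, Schatten and Lorentz norms of exponent $p\ne2$, apart from the spectral norm.
For maps of a square tensor space into itself, we also treat all polyhedral norms, and all $2$-convex or $2$-concave norms that are not Euclidean on the largest factor.
Two counterexamples show that being non-Euclidean on tensor products, or even on $2\times2$ matrices, is not enough in general.
\end{abstract}

\noindent{\bf AMS subject classifications.} 15A69, 15A86, 15A60, 46B04.

\section{Introduction and preliminaries}

Write $M_{m,n}$ for the space of $m\times n$ complex matrices, and put $M_n=M_{n,n}$. Fix $d\ge 2$ and integers $m_i,n_i\ge2$, and let
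\[
\cM=M_{m_1,n_1}\otimes\cdots\otimes M_{m_d,n_d},\qquad N=\prod_{i=1}^d\min\{m_i,n_i\}.
\]
By a \emph{tensor product} we mean an element $A_1\otimes\cdots\otimes A_d$ of $\cM$. In quantum information science such matrices represent uncorrelated states and local operations of a system with $d$ parts. They span $\cM$ but form a thin subset of it, and one would like to know which properties of a linear map can be tested on them alone.

Let $s_1(X)\ge s_2(X)\ge\cdots$ be the singular values of $X$. A unitarily invariant norm on $M_L$ is a symmetric gauge function of the singular values \cite{Bh}, so it assigns a value to every matrix of rank at most $L$. Examples are the \emph{Lorentz norms}
\[
\|X\|_{w,p}=\Big(\sum_j w_js_j(X)^p\Big)^{1/p},\qquad 1\le p<\infty,\quad 1=w_1\ge w_2\ge\cdots\ge w_L\ge0 .
\]
When $w$ consists of $k$ ones followed by zeros, this is the $(p,k)$-norm. It is the Ky Fan norm $\|\cdot\|_{(k)}$ if $p=1$, the Schatten norm $\|\cdot\|_p$ if $k=L$, and the spectral norm $\|\cdot\|_\infty$ if $k=1$. The Frobenius norm is $\|\cdot\|_2$.

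Throughout, $\|\cdot\|$ is a unitarily invariant norm on $M_L$, normalized by $\|E_{11}\|=1$, where the $E_{ij}$ are the matrix units. For $N,r,s\le L$, we call a linear map $\phi:\cM\to M_{r,s}$ a \emph{preserver} if
\[
\|\phi(A_1\otimes\cdots\otimes A_d)\|=\|A_1\otimes\cdots\otimes A_d\|\quad\hbox{for all } A_i\in M_{m_i,n_i}.
\]
For $S\subseteq\{1,\dots,d\}$, let $X\mapsto X^S$ be the linear map that transposes the factors indexed by $S$. We speak of the \emph{square case} when $m_i=n_i$ for all $i$ and $r=s=L=N$.

Fo\v sner, Huang, Li and Sze \cite{FHLS} proved that in the square case the preservers of the Ky Fan norms, and of the Schatten norms with $p\ne2$, are the maps
\begin{equation}\label{square}
\phi(X)=UX^SV,\qquad U,V \hbox{ unitary}.
\end{equation}
Huang, Sze and Zheng \cite{HSZ} obtained the same conclusion for the $(p,k)$-norms with $p>2$. Zheng's thesis \cite{Z} also treats weighted sums of singular values.

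The purpose of this paper is to remove the restrictions on the sizes, and to replace these particular norms by conditions that can be checked on a general norm. Put
\[
\omega(t)=\|E_{11}+tE_{22}\|,\qquad 0\le t\le 1 .
\]
The norm is \emph{strictly monotone} if $\|X\|<\|Y\|$ whenever $s_j(X)\le s_j(Y)$ for all $j$, with at least one strict inequality. A norm $\nu$ on $M_2$ \emph{has a Frobenius summand} if $\nu-\alpha\|\cdot\|_2$ is a norm for some $\alpha>0$. Consider the following conditions.
\begin{enumerate}
\item[(C1)] The norm is strictly monotone, and its restriction to $M_2$ has no Frobenius summand.
\item[(C2)] The function $\omega$ is affine with positive slope on some interval $[0,\varepsilon]$.
\item[(C3)] There are $k\ge2$ and $p_1,\dots,p_\ell\in(1,\infty)\setminus\{2\}$ such that the norm is strictly monotone on $M_k$ and
$\|X\|=F\big((s_j(X)^{p_i})_{i\le \ell,\,j\le k}\big)$ for all $X\ne0$, where $F$ is a $C^2$ function on an open subset of $\IR^{k\ell}$.
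\end{enumerate}
Our main result, Theorem \ref{T:multi}, says that under any one of these conditions, and for all sizes, each preserver has the form
\begin{equation}\label{general}
\phi(X)=U\Big[\bigoplus_{S}\,(X^S\otimes D_S)\oplus 0\Big]V,
\end{equation}
where $U,V$ are unitary and the $D_S$ are diagonal matrices with positive diagonal entries. Here and below, direct summands may be rectangular or vacuous. Condition (C1) is optimal: \emph{every} unitarily invariant norm on $M_2$ with a Frobenius summand has a strictly monotone extension for which the conclusion fails (Theorem \ref{T:sharp}). Conditions (C2) and (C3) cover all Lorentz norms with $p\ne2$ and $w_2>0$.

In the square case, \eqref{general} reduces to \eqref{square}, and two more classes of norms can be handled (Theorem \ref{T:multisquare}). A norm is \emph{$2$-convex} (\emph{$2$-concave}) if $x\mapsto\|\diag(\sqrt{x_1},\dots,\sqrt{x_N})\|^2$ is convex (concave) on $[0,\infty)^N$. The $2$-convex norms are the $Q$-norms of \cite{Bh}.
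\begin{enumerate}
\item[(C4)] The function $\omega$ is constant on some interval $[0,\varepsilon]$.
\item[(C5)] The norm is $2$-convex or $2$-concave, and differs from $\|\cdot\|_2$ on $M_n$, where $n=\max_i n_i$.
\end{enumerate}
Every norm with a polyhedral gauge function satisfies (C2) or (C4). For every unitarily invariant norm and every $p>2$, the norm $\|(X^*X)^{p/2}\|^{1/p}$ satisfies (C5). In particular, the theorems of \cite{FHLS,HSZ} are special cases of our results.

One might hope that \eqref{square} holds in the square case whenever the norm differs from $\|\cdot\|_2$ on tensor products. This fails in every system (Remark \ref{R:counter}). In large multipartite systems it fails even for some norms that differ from $\|\cdot\|_2$ on $M_2$, and its validity cannot be decided from the values of the norm near the tensor products (Theorem \ref{T:wild}).

For the corresponding problem with a single factor, see the survey \cite{CLS}. Isometries between matrix spaces of different sizes were described for Ky Fan norms in \cite{LPS}, and for Ky Fan and Schatten norms in \cite{LTWW}; we use the structure theorem of the latter paper. For the spectral norm no such description is known even with one factor \cite{CLP,Mo}, which is why (C4) is confined to the square case. The idea of detecting disjointness through the second order behaviour of a norm is familiar from function spaces and Banach lattices \cite{Ra,Ry}, and an expansion in a small parameter is also used in \cite{HSZ}.

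Two matrices are \emph{orthogonal}, written $A\perp B$, if $A^*B=0$ and $AB^*=0$. The letter $\zeta$ always denotes a complex number of modulus one. Put $\langle Y,X\rangle={\rm Re}\tr Y^*X$. A matrix $Y$ \emph{supports} a norm at $Z$ if $\langle Y,X\rangle\le\|X\|$ for all $X$, with equality at $X=Z$. We shall use four standard facts; see \cite{Ro}, \cite{Bh} and \cite{Ka}, respectively, for the first three.
\begin{enumerate}
\item[(F1)] The right derivative of $t\mapsto\|Z+tH\|$ at $0$ is the maximum of $\langle Y,H\rangle$ over all $Y$ supporting the norm at $Z$.
\item[(F2)] For $Z\neq 0$ there are \emph{weights at $Z$}, that is, numbers $1\ge y_1\ge\cdots\ge y_L\ge y_{L+1}=0$ such that
\[
\sum_jy_js_j(X)=\sum_k(y_k-y_{k+1})\|X\|_{(k)}\le\|X\|\quad\hbox{for all }X,
\]
with equality at $X=Z$. For any singular value decomposition $Z=\sum s_j(Z)u_jv_j^*$, the matrix $\sum y_ju_jv_j^*$ supports the norm at $Z$. If deleting the last nonzero singular value of $Z$ lowers the norm, then $y_j>0$ for all $j\le\rank Z$.
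\item[(F3)] By Rellich's theorem, each function $t\mapsto s_j(Z+tH)$ agrees on some interval $[0,\varepsilon)$ with a convergent power series in $t$.
\item[(F4)] If $h$ is a sesquilinear map on a tensor product of complex vector spaces and $h(R,R)=0$ for all decomposable $R$, then $h=0$. This follows by polarizing in one vector at a time. We regard $\cM$ as a tensor product of $2d$ vector spaces, so that its nonzero decomposable elements are the tensor products of rank one.
\end{enumerate}

\section{Bipartite systems}

The theorems of this section concern $d=2$. The lemmas hold for every $d$ and will be used again in Section 3. Matrices in $M_{r,s}$ are regarded as elements of $M_L$ by adding zero rows and columns.

\subsection{Strictly monotone norms}

We begin by examining directions in which a norm has no second order growth.

\begin{lemma}\label{L:second}
Let $Y$ support a unitarily invariant norm at $Z$, and let $H\in M_L$.
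\begin{enumerate}
\item[\rm(a)] If $\|Z+tH\|\le\|Z\|+t\langle Y,H\rangle+o(t^2)$ as $t\downarrow0$, then $HY^*$ and $Y^*H$ are Hermitian.
\item[\rm(b)] If $\|Z+t\zeta H\|\le\|Z\|+o(t^2)$ as $t\downarrow0$ for each $\zeta$, then $Y\perp H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K$ be skew-Hermitian. The function $\langle Y,e^{tK}Z\rangle$ is maximal at $t=0$, so $\langle Y,KZ\rangle=0$. Hence
\[
\|Z+tH\|\ge\langle Y,e^{tK}(Z+tH)\rangle
=\|Z\|+t\langle Y,H\rangle+t^2\big(\langle Y,KH\rangle+\tfrac12\langle Y,K^2Z\rangle\big)+O(t^3).
\]
The coefficient of $t^2$ is therefore at most $0$. Replacing $K$ by small positive and negative multiples of itself gives $\langle Y,KH\rangle=0$. As $K$ is arbitrary, $HY^*$ is Hermitian. Multiplying by $e^{tK}$ on the right shows that $Y^*H$ is Hermitian.

(b) We have $\langle Y,\zeta H\rangle\le0$ for all $\zeta$, so these numbers vanish. By (a), $\zeta HY^*$ and $\zeta Y^*H$ are Hermitian for all $\zeta$. Thus both are zero.
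\end{proof}

\begin{lemma}\label{L:kyfan}
Let $A,B\in M_L$, $1\le k\le L$ and $t_0\ge0$. Suppose that for infinitely many $\zeta$ we have $\rank(A+t_0\zeta B)\le k$, and the function $t\mapsto\|A+t\zeta B\|_{(k)}$ on $[0,\infty)$ has a vanishing one-sided second derivative at $t_0$. Then $A\perp B$.
\end{lemma}

\begin{proof}
The dual of the Ky Fan $k$-norm is $\max\{\|Y\|_\infty,\|Y\|_1/k\}$. So if $D$ is positive definite of order $\rho\le k$, the matrices supporting $\|\cdot\|_{(k)}$ at $D\oplus0$ are
\begin{equation}\label{supp}
I_\rho\oplus W,\qquad \|W\|_\infty\le1,\quad \|W\|_1\le k-\rho .
\end{equation}

\emph{Case 1.} Suppose $t_0=0$. We may assume $A=D\oplus0$. Partition $B=[B_{ij}]$ accordingly, and choose $W$ in \eqref{supp} to maximize $\langle W,B_{22}\rangle$. Then $Y=I_\rho\oplus\zeta W$ maximizes $\langle Y,\zeta B\rangle$ among the supporting matrices. By (F1), (F3) and Lemma \ref{L:second}(a), the matrices
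\[
\begin{bmatrix}\zeta B_{11}&B_{12}W^*\\ \zeta B_{21}&B_{22}W^*\end{bmatrix}
\quad\hbox{and}\quad
\begin{bmatrix}\zeta B_{11}&\zeta B_{12}\\ W^*B_{21}&W^*B_{22}\end{bmatrix}
\]
are Hermitian for infinitely many $\zeta$. Hence $B_{11}$, $B_{21}$ and $B_{12}$ vanish, and $A\perp B$.

\emph{Case 2.} Suppose $t_0>0$. The rank of $A+zB$ takes its maximal value $\rho$ for all but finitely many $z\in\IC$. So we can choose $\zeta$ as in the hypothesis such that $\rank(A+t\zeta B)=\rho$ for all $t>0$, and such that $\zeta\tr A^*B$ is not a positive real number. We may assume $A+t_0\zeta B=D\oplus0$. Write $H=\zeta B=[H_{ij}]$.

Since $\rho$ is maximal, the Schur complement $\tau H_{22}-\tau^2H_{21}(D+\tau H_{11})^{-1}H_{12}$ vanishes for small $\tau$. Thus $H_{22}=0$, and $Y=I_\rho\oplus0$ attains the maximum in (F1) for both $H$ and $-H$. Lemma \ref{L:second}(a) applies to one of these directions and gives $H=H_{11}\oplus0$ with $H_{11}$ Hermitian. The Hermitian matrix $D+(t-t_0)H_{11}$ is invertible for all $t>0$, hence positive definite for all $t>0$. Letting $t\to0$ and $t\to\infty$, we see that $A$ and $H$ are positive semidefinite. The choice of $\zeta$ now forces $\tr AH=0$. Therefore $AH=0$ and $A\perp B$.
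\end{proof}

The next lemma, and two more in Section 2.2, concern pairs $A,B\in M_L$ such that
\begin{equation}\label{pair}
\|A+zB\|=\omega(|z|)\quad\hbox{for all } z\in\IC \hbox{ with } |z|\le1 .
\end{equation}

\begin{lemma}\label{L:C1}
If {\rm(C1)} and \eqref{pair} hold, then $A\perp B$.
\end{lemma}

\begin{proof}
Being convex, $\omega$ has a second order Taylor expansion almost everywhere. We claim that the essential infimum of $\omega''$ on $(0,1)$ is $0$. Otherwise $\omega''\ge\alpha$ almost everywhere for some $0<\alpha\le1/2$, and $\omega(t)-\alpha\sqrt{1+t^2}$ is convex on $[0,1]$. Then the function
\[
x\mapsto\|\diag(x_1,x_2)\|-\alpha(x_1^2+x_2^2)^{1/2}
\]
is positive away from the origin and convex on each of the eight sectors cut out by the axes and diagonals of $\IR^2$. Along a line missing the origin, its derivative has the same jumps as that of the first term, and these are nonnegative. So it is convex, and hence a symmetric gauge function. This contradicts (C1) and proves the claim.

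Choose a strictly monotone sequence $t_i\to t_0\in[0,1]$ of points in $(0,1)$ at which $\omega$ has a second order expansion, with $\omega''(t_i)\to0$. Fix $\zeta$ and put $\kappa_k(t)=\|A+t\zeta B\|_{(k)}$. By (F3), $\kappa_k$ is analytic near $t_i$ for large $i$, and $\kappa_k''(t_i)$ tends to a one-sided second derivative $b_k\ge0$ of $\kappa_k$ at $t_0$.

Let $y^{(i)}$ be weights at $A+t_i\zeta B$. Along a subsequence they converge to weights $y$ at $A+t_0\zeta B$. The function $\omega-\sum_k(y^{(i)}_k-y^{(i)}_{k+1})\kappa_k$ is nonnegative on $[0,1]$ and vanishes at $t_i$. Hence
\[
\sum_k\big(y^{(i)}_k-y^{(i)}_{k+1}\big)\kappa_k''(t_i)\le\omega''(t_i),
\qquad\hbox{and in the limit}\qquad
\sum_k(y_k-y_{k+1})b_k=0 .
\]
Let $k$ be the last index with $y_k>0$. Then $b_k=0$, and $k\ge\rank(A+t_0\zeta B)$ by strict monotonicity and (F2). Some value of $k$ occurs for infinitely many $\zeta$, so Lemma \ref{L:kyfan} applies.
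\end{proof}

We say that a linear map $\phi$ on $\cM$ has \emph{property} (O) if $\phi(X)\perp\phi(X')$ whenever $X$ and $X'$ are tensor products of rank one whose factors are orthogonal in one position and equal in all the others. With a single factor, such maps are described by a theorem of Li, Tsai, Wang and Wong. Their hypothesis concerns all orthogonal pairs, and it follows from the one below by the singular value decomposition.

\begin{lemma}[{\cite[Theorem 2.1]{LTWW}}]\label{L:LTWW}
Let $\psi:M_{m,n}\to M_{r,s}$ be linear, with $\psi(E)\perp\psi(F)$ for all orthogonal $E,F$ of rank one. Then there are unitary $U,V$ and positive diagonal $Q_1,Q_2$, possibly vacuous, such that
$\psi(A)=U[(A\otimes Q_1)\oplus(A^t\otimes Q_2)\oplus0]V$ for all $A$.
\end{lemma}

\begin{lemma}\label{L:peel}
Write $\cM=M_{m_1,n_1}\otimes\cM'$, and let $\phi:\cM\to M_{r,s}$ have property {\rm(O)}. Then there are unitary $U,V$ and matrix-valued linear maps $\phi_1,\phi_2$ on $\cM'$ with property {\rm(O)} such that
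\[
\phi(A\otimes B)=U\big[(A\otimes\phi_1(B))\oplus(A^t\otimes\phi_2(B))\oplus0\big]V
\quad\hbox{for all }A\in M_{m_1,n_1},\ B\in\cM'.
\]
\end{lemma}

\begin{proof}
Let $E\perp F$ have rank one. By (O) and (F4), $\phi(E\otimes B)\perp\phi(F\otimes B')$ for all $B,B'\in\cM'$. Take a basis $B_1,\dots,B_l$ of $\cM'$ and put $\psi_j(A)=\phi(A\otimes B_j)$. Then Lemma \ref{L:LTWW} applies to the block row $A\mapsto[\psi_1(A)\ \cdots\ \psi_l(A)]$, and also to the corresponding block column.

The block row gives a unitary $U$ such that, for all $j,x,y$, the columns of $U^*\psi_j(xy^t)$ lie in $(x\otimes\IC^{q_1})\oplus(y\otimes\IC^{q_2})\oplus0$. The block column gives a unitary $V$ such that the transposed rows of $\psi_j(xy^t)V^*$ lie in $(y\otimes\IC^{q_3})\oplus(x\otimes\IC^{q_4})\oplus0$. So for nonzero $x$ and $y$,
\[
U^*\psi_j(xy^t)V^*=\begin{bmatrix}xy^t\otimes C_1&xx^t\otimes C_2\\ yy^t\otimes C_3&yx^t\otimes C_4\end{bmatrix}\oplus0,
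\]
where the $C_i$ may depend on $j,x,y$. The left side is additive in $x$. If $x,x'$ are linearly independent, so are $xx^t$, $x'x'^t$ and $(x+x')(x+x')^t$. Hence $C_2=0$. Additivity also shows that $C_1$ and $C_4$ take the same values at $x$, $x'$ and $x+x'$, so they do not depend on $x$. In the same way $C_3=0$, and $C_1,C_4$ do not depend on $y$. Define $\phi_1(B_j)=C_1$ and $\phi_2(B_j)=C_4$. The formula follows by linearity, and fixing $A$ of rank one shows that $\phi_1$ and $\phi_2$ have property (O).
\end{proof}

\begin{theorem}\label{T:C1}
Let $d=2$ and assume {\rm(C1)}. For a linear map $\phi:\cM\to M_{r,s}$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\phi$ is a preserver.
\item[\rm(b)] There are unitary $U,V$ and positive diagonal $D_1,\dots,D_4$, possibly vacuous, such that
\[
\phi(A\otimes B)=U\big[(A\otimes B\otimes D_1)\oplus(A^t\otimes B\otimes D_2)\oplus(A\otimes B^t\otimes D_3)\oplus(A^t\otimes B^t\otimes D_4)\oplus0\big]V,
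\]
and $D=D_1\oplus\cdots\oplus D_4$ satisfies $\|X\otimes D\|=\|X\|$ for all tensor products $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\phi$ has the displayed form and $X$ is a tensor product, then $\phi(X)$ and $X\otimes D$ have the same nonzero singular values. So it suffices to show that every preserver has this form.

Let $X,X'$ be as in the definition of (O), with all factors of norm one. Then $X+zX'$ is a tensor product with singular values $1,|z|,0,\dots,0$. Hence $\phi(X)$ and $\phi(X')$ satisfy \eqref{pair}, and Lemma \ref{L:C1} shows that $\phi$ has property (O). Apply Lemma \ref{L:peel} to $\phi$, apply Lemma \ref{L:LTWW} to $\phi_1$ and $\phi_2$, and permute rows and columns.
\end{proof}

The requirement on the restriction to $M_2$ is exactly what is needed.

\begin{theorem}\label{T:sharp}
Fix $\cM$ with $d=2$. For a unitarily invariant norm $\nu$ on $M_2$ with $\nu(E_{11})=1$, the following are equivalent.
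\begin{enumerate}
\item[\rm(a)] $\nu$ has no Frobenius summand.
\item[\rm(b)] For every $L\ge N$ and every strictly monotone unitarily invariant norm on $M_L$ extending $\nu$, all preservers on $\cM$ have the form \eqref{general}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T:C1} gives (a) $\Rightarrow$ (b). Suppose (a) fails. Then $\nu=\alpha\|\cdot\|_2+g(s_1,s_2)$, where $0<\alpha<1$ and $g$ is a symmetric gauge function with $g(1,0)<1$. Put $\lambda=\alpha/(2\sqrt N+4)$, and choose integers
\[
a\ge\max\{N,\,2\sqrt N/(\lambda\alpha)\},\qquad b\ge2a/\alpha .
\]
Then choose $0<\eta\le\alpha/2$ so small that $\beta=\alpha-\eta\lambda\sqrt{a+b}$ is at least $\alpha/2$.

Let $L$ be large. For $Z\in M_L$, let $\sigma_0$ be the mean of the first $a$ singular values, and let $\sigma_1,\sigma_2$ be the means of the next two groups of $b$ singular values. Define
\[
\nu_1(Z)=(\alpha-\eta)\Big(\sum_{j\le N}s_j(Z)^2\Big)^{1/2}+g(s_1(Z),s_2(Z)),\qquad
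\nu_2(Z)=\frac{\beta\sigma_0+g(\sigma_1,\sigma_2)}{\lambda}.
\]
Clearly $\nu_1$ is a norm. The number $g(\sigma_1,\sigma_2)$ is the maximum of $c_1\sigma_1+c_2\sigma_2$ over a fixed set of pairs with $1\ge c_1\ge c_2\ge0$, and $\beta/a\ge1/b$. So $\nu_2$ is a maximum of weighted sums of singular values with nonincreasing weights, and it is a norm too. Consequently
\[
\|Z\|=\eta\|Z\|_2+\max\{\nu_1(Z),\nu_2(Z)\}
\]
is a strictly monotone unitarily invariant norm. If $\rank X\le N$, then
\[
\nu_2(X)=\frac{\beta\|X\|_1}{\lambda a}\le\frac\alpha2\|X\|_2\le\nu_1(X),
\qquad\hbox{so}\qquad
\|X\|=\alpha\|X\|_2+g(s_1(X),s_2(X)).
\]
In particular, $\|\cdot\|$ extends $\nu$.

Let $\vc X$ be the column formed by the entries of $X\in\cM$, and put
\[
\phi(X)=\lambda\big[(\vc X\otimes I_a)\oplus(X\otimes I_b)\big].
\]
The singular values of $\phi(X)$ are $\lambda\|X\|_2$, repeated $a$ times, followed by the numbers $\lambda s_j(X)$, each repeated $b$ times. Therefore
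\[
\nu_1(\phi(X))\le(\sqrt N+2)\lambda\|X\|_2=\frac\alpha2\|X\|_2\le\beta\|X\|_2+g(s_1(X),s_2(X))=\nu_2(\phi(X)).
\]
Since $\|\phi(X)\|_2=\lambda\sqrt{a+b}\,\|X\|_2$, we obtain $\|\phi(X)\|=\|X\|$. Two nonzero columns $u,v$ never satisfy $uv^*=0$, so $\phi$ does not have property (O). Every map of the form \eqref{general} has this property. Thus (b) fails.
\end{proof}

\subsection{Ky Fan, Schatten and Lorentz norms}

Most Ky Fan norms are not strictly monotone, and the Schatten norms with $1<p<2$ have a Frobenius summand on $M_2$. The next two lemmas take the place of Lemma \ref{L:C1} for norms of these kinds.

\begin{lemma}\label{L:C2}
If {\rm(C2)} and \eqref{pair} hold, then $A\perp B$.
\end{lemma}

\begin{proof}
Fix $\zeta$, and put $H=\zeta B$ and $\kappa_k(t)=\|A+tH\|_{(k)}$. Let $y$ be weights at $A+\frac\varepsilon2H$. On $[0,\varepsilon]$ the function $\sum_k(y_k-y_{k+1})\kappa_k-\omega$ is convex and nonpositive, and it vanishes at the midpoint. So it vanishes identically. Hence every $\kappa_k$ with $y_k>y_{k+1}$ is affine on $[0,\varepsilon]$, and one of these has positive slope. Fix such a $k$.

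Suppose $k<\rank A$. Choose $0<t<\varepsilon$ with $2t\|B\|_\infty<s_k(A)$. After a unitary equivalence, $A+tH=D\oplus Z'$, where the diagonal matrix $D$ contains the $k$ largest singular values. The matrix $Y=I_k\oplus0$ supports $\|\cdot\|_{(k)}$ at $A+tH$, and $\langle Y,H\rangle$ is the slope of $\kappa_k$. By Lemma \ref{L:second}(a), $H=H_1\oplus H_2$ with $H_1$ Hermitian and $\tr H_1>0$. The matrix $A_1=D-tH_1$ is positive definite by the choice of $t$. So $A_1H_1$, which is a direct summand of $A^*H$, is similar to a nonzero Hermitian matrix. Thus $\zeta A^*B$ has a nonzero real eigenvalue, which can happen for only finitely many $\zeta$.

For all other $\zeta$ we have $k\ge\rank A$. Some value of $k$ occurs infinitely often, and Lemma \ref{L:kyfan} applies with $t_0=0$.
\end{proof}

\begin{lemma}\label{L:C3}
If {\rm(C3)} and \eqref{pair} hold, then $A\perp B$.
\end{lemma}

\begin{proof}
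Put $\rho=\min\{k,\rank A\}$, and consider the unitarily invariant norm
\[
\|X\|'=\|\diag(s_1(X),\dots,s_\rho(X))\|.
\]
Fix $\zeta$, write $Z_t=A+t\zeta B$, and let $t\downarrow0$. By (F3), $s_j(Z_t)^{p_i}$ is a power series in $t$ when $j\le\rho$. When $\rho<j\le k$ we have $s_j(Z_t)=\mu_jt+O(t^2)$ for some $\mu_j\ge0$, and so $s_j(Z_t)^{p_i}=(\mu_jt)^{p_i}+o(t^2)$ because $p_i>1$. Taylor's formula for $F$ gives constants $a,b,c_i,c_i'$ such that
\begin{align*}
\|Z_t\|'&=1+at+bt^2+o(t^2),\\
\|Z_t\|-\|Z_t\|'&=\sum_ic_it^{p_i}+o(t^2),\\
\omega(t)&=1+\sum_ic_i't^{p_i}+o(t^2).
\end{align*}
Here we used that $t^{1+p_i}$ and $t^{2p_i}$ are $o(t^2)$. Since $\|Z_t\|=\omega(t)$ and no $p_i$ equals $1$ or $2$, we get $a=b=0$.

Take any singular value decomposition $A=\sum s_j(A)u_jv_j^*$, and weights $y$ at $\sum_{j\le\rho}s_j(A)u_jv_j^*$. Strict monotonicity on $M_k$ gives $y_1,\dots,y_\rho>0$, and $Y=\sum_{j\le\rho}y_ju_jv_j^*$ supports $\|\cdot\|'$ at $A$. By Lemma \ref{L:second}(b), $Y\perp B$. That is, $Bv_j=0$ and $B^*u_j=0$ for $j\le\rho$. If $\rank A\le k$, this says that $A\perp B$.

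Suppose $\rank A>k$. As the decomposition was arbitrary, these equations hold for all singular vectors of $A$ with singular value at least $s_k(A)$. Then the $k$ largest singular values of $A+tB$ are constant for small $t$. So $\omega$ is constant near $0$, which contradicts strict monotonicity on $M_k$.
\end{proof}

\begin{theorem}\label{T:C23}
Statements {\rm(a)} and {\rm(b)} of Theorem {\rm\ref{T:C1}} are also equivalent under {\rm(C2)} or {\rm(C3)}. In particular, they are equivalent for every Lorentz norm with $p\ne2$ and $w_2>0$.
\end{theorem}

\begin{proof}
Use Lemma \ref{L:C2} or Lemma \ref{L:C3} instead of Lemma \ref{L:C1} in the proof of Theorem \ref{T:C1}. A Lorentz norm with $w_2>0$ satisfies (C2) if $p=1$. If $p\neq1,2$, it satisfies (C3), with $k$ the number of positive weights.
\end{proof}

\subsection{Spectral type, 2-convex and 2-concave norms}

In this subsection we consider the square case, so that $\phi$ maps $M_N$ to itself.

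\begin{lemma}\label{L:C4}
Under {\rm(C4)}, every preserver has property {\rm(O)}.
\end{lemma}

\begin{proof}
By weak majorization, $\|X\|=1$ whenever $s_1(X)=1$ and $\sum_{j\ge2}s_j(X)\le\varepsilon$. Fix unitary $U_l,V_l\in M_{n_l}$, and for ${\bf i}=(i_1,\dots,i_d)$ put $Z_{\bf i}=\phi\big(\bigotimes_lU_lE_{i_li_l}V_l\big)$. It suffices to show that these $N$ matrices are pairwise orthogonal.

Let ${\bf i}\ne{\bf j}$ and $J=\{l:i_l\ne j_l\}$. For $l\in J$, replace $E_{i_li_l}$ by $E_{i_li_l}+\delta\zeta_lE_{j_lj_l}$ in the tensor product that defines $Z_{\bf i}$. If $\delta>0$ is small, the new tensor product has norm one whenever all $|\zeta_l|=1$. Average its image under $\phi$ over all $(\zeta_l)$ with $\prod_{l\in J}\zeta_l=\zeta$. All mixed terms cancel, and we obtain
\[
\|Z_{\bf i}+\delta^{|J|}\zeta Z_{\bf j}\|\le1=\|Z_{\bf i}\| .
\]
By convexity, the same bound holds with $\delta^{|J|}$ replaced by any smaller positive number.

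Let $u_{\bf i},v_{\bf i}$ be a pair of unit singular vectors for $s_1(Z_{\bf i})$. Lemma \ref{L:second}(b) and (F2) give $Z_{\bf j}v_{\bf i}=0$ and $Z_{\bf j}^*u_{\bf i}=0$ for all ${\bf j}\ne{\bf i}$. Since $u_{\bf j}$ lies in the range of $Z_{\bf j}$ and $v_{\bf j}$ in that of $Z_{\bf j}^*$, the families $(u_{\bf i})$ and $(v_{\bf i})$ are orthonormal. They are therefore bases of $\IC^N$, and each $Z_{\bf j}$ is a multiple of $u_{\bf j}v_{\bf j}^*$.
\end{proof}

\begin{lemma}\label{L:C5}
Under {\rm(C5)}, every preserver has the form \eqref{square}.
\end{lemma}

\begin{proof}
We may assume that $n_1=\max_in_i$. We treat $2$-convex norms. For $2$-concave norms, reverse the inequalities between norms and between values of $\theta$.

Put $\theta(X)=\|X\|/\|X\|_2$ for $X\neq0$. Then $\theta(X)^2$ is a symmetric convex function of the point $(s_j(X)^2/\|X\|_2^2)_j$ of the standard simplex, and it equals $1$ at the vertices. So
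\[
\theta(I_N)\le\theta(X)\le1 .
\]
If a convex function attains its maximum in the relative interior of a face, it is constant on that face. Hence there is $k\ge1$ such that $\theta(X)=1$ exactly when $\rank X\le k$. By (C5), $k<n_1$.

\emph{Step 1: $\phi$ preserves the Frobenius norm.}
The maps $X\mapsto(\bigotimes U_i)X(\bigotimes V_i)$, with $U_i,V_i$ unitary, form an irreducible group of unitary operators on $(M_N,\|\cdot\|_2)$. By Schur's lemma, the mean of $\|\phi(\cdot)\|_2^2$ over the orbit of $X$ is $c\|X\|_2^2$, where $c$ does not depend on $X$. For a nonzero tensor product $X$,
\[
\frac{\|\phi(X)\|_2}{\|X\|_2}=\frac{\theta(X)}{\theta(\phi(X))}.
\]
This ratio is at least $1$ if $X$ has rank one, and at most $1$ if $X$ is unitary. Hence $c=1$, and by continuity the ratio equals $1$ for every tensor product of rank one. By (F4), $\phi$ is an isometry for $\|\cdot\|_2$. It follows that $\theta(\phi(X))=\theta(X)$ for all nonzero tensor products $X$, and for these
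\begin{equation}\label{rank}
\rank\phi(X)\le k\quad\Longleftrightarrow\quad\rank X\le k .
\end{equation}

\emph{Step 2: tensor products of rank one have images of rank one.}
Write such a product as $E\otimes R$ with $E\in M_{n_1}$. After a unitary equivalence in the first factor, $E\in M_{k+1}\oplus0$, and we identify this subspace with $M_{k+1}$. Put $\psi(A)=\phi(A\otimes R)$ for $A\in M_{k+1}$, and suppose $\rank\psi(E)\ge2$. By \eqref{rank}, $\rank\psi(I_{k+1})\ge k+1$. So for generic $P\in M_{k+1,N}$ and $Q\in M_{N,k+1}$, the matrix $P\psi(I_{k+1})Q$ is invertible and $\rank P\psi(E)Q\ge2$.

The form $\det P\psi(A)Q$ has degree $k+1$ and, by \eqref{rank}, vanishes for singular $A$. As the determinant is irreducible, this form is a nonzero multiple of $\det A$. By Frobenius's theorem \cite{Fr}, a linear map on $M_{k+1}$ that preserves the determinant has the form $A\mapsto P'AQ'$ or $A\mapsto P'A^tQ'$ with $P',Q'$ invertible. Hence $\rank P\psi(E)Q=1$, a contradiction.

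\emph{Step 3: the form of $\phi$.}
We now use the structure of maps that preserve decomposable tensors; compare \cite{We,HSS}. The polynomial matrix
\[
T=\phi(x_1x_2^t\otimes\cdots\otimes x_{2d-1}x_{2d}^t)
\]
has rank one. By unique factorization, $T=uv^t$ with polynomial vectors $u,v$. All entries of $T$ are multilinear in $x_1,\dots,x_{2d}$. So $u$ is multilinear in some of these vectors, and $v$ is multilinear in the others. Step 1 gives $\|u\|_2\|v\|_2=\prod\|x_j\|_2$. After rescaling, (F4) shows that $u$ and $v$ are induced by linear isometries from the corresponding tensor spaces into $\IC^N$. The dimensions of these two spaces have product $N^2$, so both isometries are onto. Thus
\[
\phi(A_1\otimes\cdots\otimes A_d)=U(\varphi_1(A_1)\otimes\cdots\otimes\varphi_d(A_d))V,
\]
where $U,V$ are unitary and each $\varphi_i$ sends $A$ to $A$, $A^t$, $\vc A$ or $(\vc A)^t$.

Suppose some $\varphi_i$ is of one of the last two kinds. Take $A_1$ of rank $k$ and all other factors of rank one, and then raise the rank of $A_i$ by one. The rank of the tensor product passes from $k$ to a larger value, while the rank of its image is unchanged. This contradicts \eqref{rank}.
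\end{proof}

\begin{theorem}\label{T:square}
Let $m,n\ge2$, and let the norm on $M_{mn}=M_m\otimes M_n$ satisfy one of {\rm(C1)--(C5)}. For a linear map $\phi:M_{mn}\to M_{mn}$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\phi$ is a preserver.
\item[\rm(b)] $\phi(X)=UX^SV$ for some unitary $U,V\in M_{mn}$ and some $S\subseteq\{1,2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (a) $\Rightarrow$ (b) needs proof. Under (C5) it is Lemma \ref{L:C5}. Under (C1)--(C4), $\phi$ has property (O), so it has the form \eqref{general} by Lemmas \ref{L:LTWW} and \ref{L:peel}. Comparing sizes shows that just one $D_S$ is nonvacuous and that it has order one. Comparing norms shows that $D_S=[1]$.
\end{proof}

\begin{remark}\label{R:counter}
It is not enough to assume that the norm differs from $\|\cdot\|_2$ on tensor products, even if it is $2$-convex and strictly monotone. Let $\gamma(X)=\|X^{-1}\|_2^{-2}$ for invertible $X\in M_{mn}$, let $\gamma(X)=0$ otherwise, and put
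\[
\|X\|=\big(\|X\|_2^2-\tfrac12\gamma(X)\big)^{1/2}.
\]
In the variables $x_j=s_j(X)^2$ we have $\|X\|^2=\sum x_j-\frac12(\sum x_j^{-1})^{-1}$. This function is homogeneous, symmetric, convex and strictly increasing in each variable. So $\|\cdot\|$ is a strictly monotone $2$-convex norm. It differs from $\|\cdot\|_2$ at $I_m\otimes I_n$.

Let $W=I_{mn}-2E_{11}\otimes E_{11}$, with diagonal entries $w_{ij}=\pm1$, and define
\[
\phi(A\otimes B)=(A\otimes I_n)\,W\,(I_m\otimes B).
\]
The entry of $\phi(A\otimes B)$ in row $(i,j)$ and column $(k,l)$ is $w_{kj}a_{ik}b_{jl}$, so $\phi$ preserves $\|\cdot\|_2$. The matrix $\phi(A\otimes B)$ is invertible exactly when $A\otimes B$ is. Its inverse $(I_m\otimes B^{-1})W(A^{-1}\otimes I_n)$ then has the entries of $A^{-1}\otimes B^{-1}$, up to sign. So $\phi$ preserves $\gamma$ on tensor products, and it is a preserver. If all entries of $A$ and $B$ equal one, then $\rank\phi(A\otimes B)=\rank[w_{kj}]=2$. Hence $\phi$ is not of the form \eqref{square}. Taking $B=A_2\otimes\cdots\otimes A_d$ gives an example for every $d$.
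\end{remark}

\section{Multipartite systems}

We now allow any number $d\ge2$ of factors.

\begin{theorem}\label{T:multi}
Assume {\rm(C1)}, {\rm(C2)} or {\rm(C3)}. For a linear map $\phi:\cM\to M_{r,s}$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\phi$ is a preserver.
\item[\rm(b)] $\phi$ has the form \eqref{general}, and $D=\bigoplus_SD_S$ satisfies $\|X\otimes D\|=\|X\|$ for all tensor products $X\in\cM$.
\end{enumerate}
Moreover, Theorem {\rm\ref{T:sharp}} holds for every $d$.
\end{theorem}

\begin{proof}
Every map with property (O) has the form \eqref{general}. For one factor this is Lemma \ref{L:LTWW}. For $d$ factors, apply Lemma \ref{L:peel}, use the induction hypothesis for $\phi_1$ and $\phi_2$, and permute rows and columns.

A preserver has property (O) by Lemma \ref{L:C1}, \ref{L:C2} or \ref{L:C3}, as in the proof of Theorem \ref{T:C1}. For a map of the form \eqref{general} and a tensor product $X$, the matrices $\phi(X)$ and $X\otimes D$ have the same nonzero singular values. This proves the equivalence. The construction in the proof of Theorem \ref{T:sharp} does not depend on $d$.
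\end{proof}

For the $(p,k)$-norms, which include the Ky Fan and Schatten norms, the condition on $D$ can be made explicit.

\begin{corollary}
Let $1\le p<\infty$, $p\ne2$ and $2\le k\le L$. The preservers $\cM\to M_{r,s}$ of the $(p,k)$-norm are the maps \eqref{general} for which $D=\bigoplus_SD_S$ has $\tr D^p=1$ and has order $q\le\max\{1,k/N\}$.
\end{corollary}

\begin{proof}
These conditions clearly give $\|X\otimes D\|=\|X\|$. Conversely, assume that this identity holds for all tensor products. Take $X$ with nonzero singular values $1$ and $t$. If $q\ge k$, then $\|X\otimes D\|$ is constant for small $t$, while $\|X\|$ is not. So $q<k$, and letting $t\to0$ gives $\tr D^p=1$.

Now take $X$ with $N$ singular values equal to one. If $N\le k$, then $\|X\otimes D\|^p=N=\|X\otimes D\|_p^p$, which forces $qN\le k$. If $N>k$, then $k\,s_1(D)^p=k$, which forces $q=1$.
\end{proof}

\begin{theorem}\label{T:multisquare}
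In the square case, assume one of {\rm(C1)--(C5)}. For a linear map $\phi:M_N\to M_N$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\phi$ is a preserver.
\item[\rm(b)] $\phi(X)=UX^SV$ for some unitary $U,V\in M_N$ and some $S\subseteq\{1,\dots,d\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). For the converse under (C5), use Lemma \ref{L:C5}. Under (C1)--(C4), a preserver has property (O), by the proof of Theorem \ref{T:multi} or by Lemma \ref{L:C4}. So it has the form \eqref{general}, and we compare sizes and norms as in Theorem \ref{T:square}.
\end{proof}

Our last result shows that in the square case no necessary and sufficient condition for \eqref{square} can, in general, be phrased in terms of the norm on or near the tensor products. Its hypothesis holds for seven or more factors $M_2$, and for three factors $M_n$ with $n\ge12$.

\begin{theorem}\label{T:wild}
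In the square case, suppose $N\ge4\sum_{i}(n_i^2-1)+4$. Then there are two unitarily invariant norms on $M_N$ with the following properties.
\begin{enumerate}
\item[\rm(a)] They agree on a neighbourhood of the set of nonzero tensor products, and they differ from $\|\cdot\|_2$ on $M_2$.
\item[\rm(b)] Every preserver of the first norm has the form \eqref{square}.
\item[\rm(c)] The second norm has a preserver that changes the singular values of every nonzero tensor product.
\end{enumerate}
\end{theorem}

\begin{proof}
All dimensions are real dimensions of semialgebraic sets \cite{BCR}. Let $\mathbb P$ be the complex projective space of $M_N$, of dimension $e=2N^2-2$. The tensor products form a compact submanifold $\Sigma$ of dimension $\delta=2\sum(n_i^2-1)$, and $N\ge2\delta+4$. Define $\pi:\mathbb P\to\IR^N$ by
\[
\pi_j(Z)=\tr\big((Z^*Z)^j\big)/\|Z\|_2^{2j},\qquad 1\le j\le N .
\]
The fibres of $\pi$ are orbits under unitary equivalence. The stabilizer of a diagonal matrix contains a torus of dimension $N$, so these fibres have dimension at most $e-N+1$.

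Let $\mathcal G$ be the unitary group of $(M_N,\|\cdot\|_2)$. We claim that for almost every $\phi\in\mathcal G$, the map $\pi\circ\phi$ is an embedding of $\Sigma$ whose image misses $\pi(\Sigma)$. We use the following observation. Let $\mathcal G$ act algebraically on a space with semialgebraic subsets $\mathcal A$ and $\mathcal B$. Suppose each orbit through $\mathcal A$ has dimension greater than $\dim\mathcal A+\dim\mathcal B$. Then the set $\{(\phi,\xi):\xi\in\mathcal A,\ \phi\xi\in\mathcal B\}$ has dimension less than $\dim\mathcal G$. Hence $\phi\mathcal A\cap\mathcal B=\emptyset$ for almost every $\phi$.

First take $\mathcal A=\Sigma$ and $\mathcal B=\pi^{-1}(\pi(\Sigma))$. Then $\dim\mathcal A+\dim\mathcal B\le2\delta+e-N+1<e$, and $\mathcal G$ is transitive on $\mathbb P$. So the image misses $\pi(\Sigma)$.

Next let $\mathcal A$ consist of the pairs of distinct points of $\Sigma$, and let $\mathcal B$ consist of the pairs in $\mathbb P$ with the same image under $\pi$. The orbit of a pair of distinct points is determined by the angle between them and has dimension at least $2e-2$. Since $\dim\mathcal A+\dim\mathcal B\le2\delta+2e-N+1<2e-2$, the map $\pi\circ\phi$ is injective on $\Sigma$.

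Finally let $\mathcal A$ be the unit tangent bundle of $\Sigma$, and let $\mathcal B$ consist of the unit tangent vectors of $\mathbb P$ in the kernel of $d\pi$. The points with exactly $j$ distinct nonzero singular values form a set of dimension at most $e-N+j$. At these points $d\pi$ has rank at least $j-1$, by the Vandermonde determinant. So $\dim\mathcal B\le(e-N+j)+(e-j)=2e-N$, and $\dim\mathcal A+\dim\mathcal B<2e-1$. The group $\mathcal G$ is transitive on the unit tangent bundle of $\mathbb P$, which has dimension $2e-1$. So $\pi\circ\phi$ is an immersion on $\Sigma$, and the claim follows.

Fix such a $\phi$. By the claim, there is a smooth function $G$ on $\IR^N$ such that $G(x)=x_2$ near $\pi(\Sigma)$ and $G(\pi(\phi(X)))=\pi_2(X)$ for $X\in\Sigma$. For $\epsilon>0$ and $Z\ne0$, define
\[
\|Z\|_{\rm I}=\Big(\frac{\|Z\|_2^4+\epsilon\|Z\|_4^4}{1+\epsilon}\Big)^{1/4},\qquad
\|Z\|_{\rm II}=\|Z\|_2\Big(\frac{1+\epsilon\,G(\pi(Z))}{1+\epsilon}\Big)^{1/4}.
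\]
The first is a $2$-convex norm that differs from $\|\cdot\|_2$ on $M_2$, so (b) follows from Theorem \ref{T:multisquare}. The Hessian of $\|Z\|_{\rm II}^2$ is homogeneous of degree zero and tends uniformly to that of $\|Z\|_2^2$ as $\epsilon\to0$. So $\|\cdot\|_{\rm II}$ is a unitarily invariant norm for small $\epsilon$. The two properties of $G$ give (a) and show that $\phi$ is a preserver of $\|\cdot\|_{\rm II}$. Since $\pi(\phi(\Sigma))$ misses $\pi(\Sigma)$, statement (c) follows.
\end{proof}

\begin{remark}
Our results do not describe the preservers of every unitarily invariant norm. In particular, the hypothesis of Theorem \ref{T:wild} never holds for $d=2$. We do not know whether, in the bipartite square case, every norm that differs from $\|\cdot\|_2$ on $M_2$ has only the preservers \eqref{square}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

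\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CLS} J.-T. Chan, C.-K. Li and N.-S. Sze, Isometries for unitarily invariant norms, \emph{Linear Algebra Appl.} 399 (2005), 53--70.

\bibitem{CLP} W.-S. Cheung, C.-K. Li and Y.-T. Poon, Isometries between matrix algebras, \emph{J. Aust. Math. Soc.} 77 (2004), 1--16.

\bibitem{FHLS} A. Fo\v sner, Z. Huang, C.-K. Li and N.-S. Sze, Linear maps preserving Ky Fan norms and Schatten norms of tensor products of matrices, \emph{SIAM J. Matrix Anal. Appl.} 34 (2013), 673--685.

\bibitem{Fr} G. Frobenius, \"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen, \emph{Sitzungsber. Preuss. Akad. Wiss. Berlin} (1897), 994--1015.

\bibitem{HSS} Z. Huang, S. Shi and N.-S. Sze, Linear rank preservers of tensor products of rank one matrices, arXiv:1509.00541.

\bibitem{HSZ} Z. Huang, N.-S. Sze and R. Zheng, Linear maps preserving $(p,k)$-norms of tensor products of matrices, \emph{Canad. J. Math.} 77 (2025), 187--207.

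\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{LPS} C.-K. Li, Y.-T. Poon and N.-S. Sze, Isometries for Ky Fan norms between matrix spaces, \emph{Proc. Amer. Math. Soc.} 133 (2005), 369--377.

\bibitem{LTWW} C.-K. Li, M.-C. Tsai, Y.-S. Wang and N.-C. Wong, Nonsurjective maps between rectangular matrix spaces preserving disjointness, triple products, or norms, arXiv:1903.03456.

\bibitem{Mo} M. Mori, Isometries between $C^*$-algebras with finite corank, arXiv:2607.13367.

\bibitem{Ra} B. Randrianantoanina, Injective isometries in Orlicz spaces, arXiv:math/9812062.

\bibitem{Ry} Y. Raynaud, New axiomatizable classes of Banach spaces via disjointness-preserving isometries, arXiv:1603.07510.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem{We} R. Westwick, Transformations on tensor spaces, \emph{Pacific J. Math.} 23 (1967), 613--620.

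\bibitem{Z} R. Zheng, \emph{Linear maps preserving certain unitarily invariant norms of tensor products of matrices}, M.Phil. thesis, The Hong Kong Polytechnic University, 2022.

\end{thebibliography}

\end{document}
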